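\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{model}{Model}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\;}

\begin{document}

\title[Policy gradient self-play]{On the global convergence of policy gradient self-play\\ in stochastic games of perfect information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zero-sum stochastic games of perfect information have deterministic optimal policies, so learning in them is not hindered by rotation around a mixed equilibrium. Even so, two players who improve their policies at the same time may cycle, and existing guarantees for policy gradient methods rely on a second time scale, an inner loop, or a separately updated critic. We determine what happens without these additions. The \emph{natural} policy gradient method converges in every such game. With a common constant step-size, its last iterate has equilibrium gap $O(1/n)$, independently of the number of states, and with increasing step-sizes it reaches accuracy $\varepsilon$ in $O(\log^2(1/\varepsilon))$ iterations. It also converges almost surely with payoff-based feedback, and its Euclidean counterpart reaches an exact equilibrium in finitely many episodes. By contrast, the \emph{ordinary} softmax policy gradient method can fail. We construct a game with twelve states in which it stays far from equilibrium forever, however small the step-size.
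\end{abstract}

\maketitle

\section{Introduction}

Among the stochastic games of Shapley \cite{Sha53}, the zero-sum games of perfect information are those most closely associated with learning by self-play. At each state one player chooses an action, a payment is made, and the game moves to a new state at random. Board games with dice are of this type, as are the simple stochastic games studied in verification. If no state can be visited twice, learning can be analyzed by backward induction. If states recur, the merit of each decision depends on all the others, and there is no last stage from which to start.

This difficulty has a long history. Policy iteration converges if one player computes a full best response between any two updates of the other \cite{HK66}. The natural symmetric alternative is to evaluate the current pair of policies and improve both at once \cite{PA69}. That method can cycle \cite{vdW78}, and Condon \cite{Con93} showed that simultaneous improvement fails even under perfect information. The line search proposed as a remedy in \cite{FT91} was recently shown to fail as well \cite{Bad25}. The convergent variants in \cite{Bad25,WS23} interleave steps of value iteration.

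Policy gradient methods change both policies at once, but only slightly. This paper asks whether that is enough: \emph{if both players of a perfect-information game run the same unmodified policy gradient method, with the same step-size, do they learn to play optimally?}

\para{Our contributions in the context of related work}
With a single player, both standard softmax methods converge. The ordinary method does so if the initial state distribution has full support, and the natural method of Kakade \cite{Kak01} does so at a rate of $O(1/n)$ \cite{AKLM21}, and eventually at a geometric rate \cite{LLW24}. These proofs use the fact that values increase at every step, which is false with two opposing players. With simultaneous moves, exponential weights and related dynamics cycle already in matrix games \cite{MPP18}, but those examples depend on mixed equilibria. To our knowledge, the perfect-information case has not been decided for either method.

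Daskalakis, Foster and Golowich \cite{DFG20} pointed to Condon's examples as an obstacle to independent learning, and obtained a guarantee by letting one player learn much more slowly than the other. They asked for policy gradient methods whose last iterate converges with equal, constant step-sizes. Later work has approached this question by modifying the algorithm, using inner loops \cite{ZTLD22}, regularization with unequal step-sizes \cite{ZDR22}, or optimism with a slowly updated critic \cite{WLZL21}. The strongest last-iterate bounds that we know for symmetric methods with exact feedback are the $\tilde O(1/\varepsilon)$ iteration bound of \cite{CCDX23}, which combines optimism, regularization and a separate value recursion, and the linear rate of \cite{SLY23}, which depends on a condition number of the game. For bandit feedback, see \cite{CLWZ23,Zha26}. All of these works allow simultaneous moves, and none covers the unmodified methods.

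We show that the answer depends on which gradient is used.
\begin{enumerate}
\item Natural policy gradient self-play converges in every game of perfect information, from every initialization. With a constant step-size, the last iterate has gap $O(1/n)$. With increasing step-sizes, $O(\log^2(1/\varepsilon))$ iterations suffice. The constants involve only the horizon, the payoff range and the logarithm of the number of actions.
\item Convergence holds with probability $1$ under noisy and biased feedback, including the case where players see only states, their own actions and their returns. With a lazy Euclidean projection in place of the softmax, play is \emph{exactly} optimal after finitely many episodes.
\item Ordinary softmax policy gradient self-play can stay bounded away from equilibrium forever, even with exact gradients, arbitrarily small steps and a uniform initial state.
\end{enumerate}
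The rates in (1) extend to all zero-sum stochastic games for a scheme that solves a regularized matrix game at each state. This gives a convergent form of simultaneous policy iteration that uses no value iteration steps.

Our starting point is an idea of Giannou, Lotidis, Mertikopoulos and Vlatakis-Gkaragkounis \cite{GLMV22}. They accumulate gradient estimates in a score vector before projecting, and bound the accumulated noise by martingale inequalities, so that the drift of the scores decides the outcome. Their conclusions are local, because the direction of the drift is known only near a strict equilibrium. We observe that if the scores accumulate \emph{action values}, then they satisfy Shapley's equation up to a small error along every trajectory. For the negative result, we use their comparison of drift and noise to trap the process in a cycle.

Several other ingredients have precedents. Accumulating action values is standard for a single agent \cite{EKM09,Politex}, and is known to average out evaluation errors \cite{Vie20}. M\"uller and \c{C}ayc\i\ \cite{MC24} showed that the single-agent natural gradient flow traces the entropy-regularized optimal policies, which is the one-player, continuous-time case of our observation. Our energy function is a saddle-point version of the convex conjugate used in regret analysis \cite{KM17}.

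\section{Preliminaries}

\subsection{Setup of the game}
There is a finite set of states $\mathcal S$. At state $s$, players 1 and 2 choose actions $a$ and $b$ from finite sets $\mathcal A_s$ and $\mathcal B_s$, each of size at most $A\ge2$. Player 2 pays $r(s,a,b)$ to player 1. The game moves to $s'$ with probability $P(s'\mid s,a,b)$, and it ends with the remaining probability. We assume that, from any state and however the players act, the expected number of stages is at most $H$. This covers games with discount factor $1-1/H$, as well as stopping simple stochastic games.

The game has \emph{perfect information} if at each state one of the two action sets is a singleton. The other player is then called the \emph{mover}, and we index actions by the mover's choice alone.

\para{Policies and value functions}
A stationary profile $\pi=(x,y)$ specifies mixed actions $x_s$ and $y_s$ at each state. For an array $Y=(Y(s,a,b))$ with matrices $Y_s=Y(s,\cdot,\cdot)$, and for $u\in\mathbb R^{\mathcal S}$, write
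\[
\pair{\pi}{Y}(s)=x_s^\top Y_s\,y_s,
\qquad
(Pu)(s,a,b)=\sum\nolimits_{s'}P(s'\mid s,a,b)\,u(s').
\]
The expected total payoff $V^\pi$ and the action values $Q^\pi$ are determined by
\begin{equation}\label{eq:eval}
V^\pi=\pair{\pi}{Q^\pi},\qquad Q^\pi=r+PV^\pi .
\end{equation}
The symbol $\norm{\cdot}$ denotes the largest absolute entry. We fix $M>0$ such that $\norm{Q^\pi}\le M$ for all $\pi$. One can take $M=H$ if $\norm r\le1$, and $M=1$ if the only payoff is a final win or loss.

\subsection{Solution concepts}
We measure optimality from the worst initial state.

\begin{definition}
The \emph{equilibrium gap} of $\pi=(x,y)$ is
\[
\Gap(\pi)=\max_{s}\Big[\max_{x'}V^{x',y}(s)-\min_{y'}V^{x,y'}(s)\Big].
\]
We call $\pi$ a \emph{Nash profile} if $\Gap(\pi)=0$.
\end{definition}

A Nash profile $(x^*,y^*)$ exists, and all Nash profiles have the same values $V^*$ and $Q^*$ \cite{Sha53}. (Under our assumption, Shapley's operator is a contraction in the maximum norm weighted by the largest expected duration.) In a game of perfect information, an action is \emph{optimal} if $Q^*(s,a)=V^*(s)$. We write $\Delta>0$ for the smallest value of $|Q^*(s,a)-V^*(s)|$ over actions that are not optimal. If there are no such actions, every profile is Nash.

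\section{Policy gradient methods}

Consider a game of perfect information with softmax policies $\pi(a\mid s)\propto e^{\theta(s,a)}$. Let $d^\pi(s)$ be the expected number of visits to $s$ when the initial state has law $\rho$. If each player follows the gradient of their own expected payoff, the update is
\begin{equation}\label{eq:PG}\tag{PG}
\theta_{n+1}(s,a)=\theta_n(s,a)\pm\gamma_n\,d^{\pi_n}(s)\,\pi_n(a\mid s)\big[Q^{\pi_n}(s,a)-V^{\pi_n}(s)\big],
\end{equation}
where $\gamma_n>0$ is the step-size, and the sign is positive when player 1 moves. If each player follows the natural gradient, the update is, after rescaling the step-size \cite{AKLM21},
\begin{equation}\label{eq:NPG}\tag{NPG}
\pi_{n+1}(a\mid s)\propto\pi_n(a\mid s)\exp\big(\pm\gamma_nQ^{\pi_n}(s,a)\big).
\end{equation}

We analyze \eqref{eq:NPG} through a template that also allows simultaneous moves. At each state, choose continuous regularizers $h^1_s$ and $h^2_s$ on the two simplices of mixed actions. We require them to be $1$-strongly convex for the $\ell^1$ norm and to take values in $[0,\Omega]$, where $\Omega\ge1/2$. For a score array $Y$, let $\Pi(Y)$ be the profile that plays at each state the unique saddle point of
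\begin{equation}\label{eq:W}
W(Y)(s)=\max_{x_s}\min_{y_s}\big\{x_s^\top Y_s\,y_s-h^1_s(x_s)+h^2_s(y_s)\big\}.
\end{equation}
\emph{Lazy self-play} is the process
\begin{equation}\label{eq:LSP}\tag{LSP}
\pi_n=\Pi(Y_n),\qquad Y_{n+1}=Y_n+\gamma_n\hat Q_n,\qquad n=0,1,\dots,
\end{equation}
where $Y_0$ is arbitrary and $\hat Q_n$ estimates $Q^{\pi_n}$. Throughout, we set
\[
K=\Omega+\norm{Y_0},\qquad \tau_n=\sum\nolimits_{k<n}\gamma_k .
\]

Under perfect information, \eqref{eq:W} involves only the mover, so the players update independently. Two choices are of particular interest.
\begin{itemize}
\item The \emph{entropic} regularizer is the relative entropy to the uniform distribution, with $\Omega=\log A$. With $\hat Q_n=Q^{\pi_n}$, it gives exactly \eqref{eq:NPG}.
\item The \emph{Euclidean} regularizer is $\frac A2\norm{\cdot}_2^2$, with $\Omega=A/2$. The mover plays the projection of $\pm Y_s/A$ onto the simplex. This is the lazy projection of \cite{GLMV22,Zin03}, applied to action values.
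\end{itemize}

As in \cite{GLMV22}, we split the error of the estimate into noise and bias. Let $\mathcal F_n$ be the history before $\hat Q_n$ is drawn. We assume that $\hat Q_n=Q^{\pi_n}+\xi_n+b_n$, where $b_n$ is $\mathcal F_n$-measurable and, with deterministic constants,
\begin{equation}\label{eq:errors}
\ex[\xi_n\mid\mathcal F_n]=0,\qquad
\ex[\norm{\xi_n}_2^2\mid\mathcal F_n]=O\big((n+1)^{2\ell_\sigma}\big),\qquad
\norm{b_n}=O\big((n+1)^{-\ell_b}\big).
\end{equation}

\begin{model}[Exact evaluation]\label{mod:exact}
The players observe $\hat Q_n=Q^{\pi_n}$.
\end{model}

\begin{model}[Unbiased evaluation]\label{mod:unbiased}
The estimate has no bias and bounded variance, so $\ell_b=\infty$ and $\ell_\sigma=0$. For example, one may start an episode from a uniformly drawn triple $(s,a,b)$, follow $\pi_n$ thereafter, and record the importance-weighted return.
\end{model}

\begin{model}[Payoff-based learning]\label{mod:payoff}
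The game has perfect information and $\rho$ has full support. The players play one episode with the profile $\hat\pi_n=(1-\varepsilon_n)\pi_n+\varepsilon_n\mathrm{Unif}$, where $\varepsilon_n=(n+1)^{-\ell}$. If the episode starts with $(s_0,a_0)$ and has total payoff $G$, they set
\[
\hat Q_n(s,a)=\frac{G\cdot\mathbf 1\{(s_0,a_0)=(s,a)\}}{\rho(s)\,\hat\pi_n(a\mid s)} .
\]
Neither player needs to observe the other's actions. Appendix~\ref{app:noise} shows that \eqref{eq:errors} holds with $\ell_b=\ell$ and $\ell_\sigma=\ell/2$.
\end{model}

\begin{remark}\label{rem:speeds}
Multiplying the scores at a state by a constant $c\in(0,1]$ has the same effect as dividing its regularizers by $c$, which only changes $\Omega$. Hence the players' step-sizes may differ by constant factors. For the same reason, the factor $1/\rho(s)$ in Model~\ref{mod:payoff} may be dropped, so the players need not know $\rho$.
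\end{remark}

\section{Convergence analysis and results}

We first treat exact and noisy feedback in arbitrary zero-sum games. We then sharpen these results under perfect information, and finally turn to \eqref{eq:PG}. The proofs are in the appendices.

\subsection{Convergence with exact evaluations}

\begin{theorem}\label{thm:exact}
Run \eqref{eq:LSP} under Model~\ref{mod:exact} in any zero-sum stochastic game.
\begin{enumerate}
\item[(a)] If $\gamma_n\equiv\gamma\le1/(5MH)$, then
\[
\Gap(\pi_n)\le\frac{8HK}{\gamma n}\qquad\text{for all }n\ge1.
\]
\item[(b)] Given $N\ge1$, let $\gamma_0=\sqrt K/M$ and $\gamma_n=\tau_n/(4H\sqrt{KN})$ for $1\le n<N$. Then
\[
\Gap(\pi_N)\le16HM\sqrt K\,\exp\Big(-\frac{\sqrt N}{8H\sqrt K}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:NPG}
In a game of perfect information, suppose that both players run \eqref{eq:NPG} from the uniform policy with step-size $1/(5MH)$. Then
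\[
\Gap(\pi_n)\le\frac{40MH^2\log A}{n}\qquad\text{for all }n\ge1.
\]
With the step-sizes of Theorem~\ref{thm:exact}(b), they reach a gap of at most $\varepsilon\in(0,M)$ whenever $N\ge64H^2\log A\cdot\log^2\big(16HM\sqrt{\log A}/\varepsilon\big)$.
\end{corollary}

Corollary~\ref{cor:NPG} is the case $Y_0=0$, $K=\log A$ of the theorem. It shows that, under perfect information, the natural policy gradient method itself has the last-iterate guarantee sought in \cite{DFG20}, measured by the equilibrium gap. The bounds contain no mismatch coefficient and no dependence on $|\mathcal S|$ or $\Delta$. For constant steps, the order $1/(\gamma n)$ cannot be improved uniformly over games. Indeed, for a single decision with rewards $0$ and $1/(\gamma n)$, the gap at time $n$ is $1/((1+e)\gamma n)$.

The reason for convergence is easiest to see in continuous time, with $\dot Y=Q^\pi$ and $Y(0)=0$. The envelope theorem gives $\frac{d}{dt}W(Y)=\pair{\pi}{Q^\pi}=V^\pi$. By \eqref{eq:eval}, it follows that $\dot Y=r+P\frac{d}{dt}W(Y)$, and hence
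\[
Y(t)=t\,r+P\big[W(Y(t))-W(0)\big].
\]
Thus $Y(t)/t$ solves Shapley's equation up to an error of $O(1/t)$, whether or not the values are monotone. In discrete time, each step adds a second-order error, and a direct estimate gives only a gap of $O(1/(\gamma n)+\gamma)$. We remove the last term by showing that the error of a step is quadratic in the current error of Shapley's equation.

\subsection{Convergence with noisy evaluations}

\begin{theorem}\label{thm:noise}
Run \eqref{eq:LSP} in any zero-sum stochastic game with $\gamma_n=\gamma/(n+1)^p$, where $\gamma>0$ and $p\in(0,1]$. Suppose that \eqref{eq:errors} holds with $\ell_b>0$ and $0\le2\ell_\sigma<p$. Then, from every initialization, $\Gap(\pi_n)\to0$ with probability $1$. Moreover,
\[
\ex[\Gap(\pi_n)]=O(n^{-q}\log n),\qquad q=\min\{1-p,\;p-2\ell_\sigma,\;\ell_b\}.
\]
\end{theorem}

\begin{corollary}\label{cor:noise}
Under Model~\ref{mod:unbiased} with $p=1/2$, the expected gap is $O(n^{-1/2}\log n)$. Under Model~\ref{mod:payoff}, the profiles actually played satisfy $\Gap(\hat\pi_n)\to0$ almost surely whenever $0<\ell<p$. For $p=2/3$ and $\ell=1/3$, their expected gap is $O(n^{-1/3}\log n)$.
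\end{corollary}

There is no basin of attraction that the noise could cause the process to leave. Accordingly, the step-sizes need be neither small nor square-summable. The constants here depend on the variance of the estimator, and through it on the size of the game.

\subsection{Identification of optimal actions}
Under perfect information, the scores of non-optimal actions fall behind linearly in $\tau_n$. This yields faster convergence in any fixed game.

\begin{theorem}\label{thm:finite}
Suppose that the game has perfect information.
\begin{enumerate}
\item[(a)] Let the regularizer be entropic. In the setting of Theorem~\ref{thm:exact}(a),
\[
\Gap(\pi_n)\le4HMA\,e^{8HK-\gamma\Delta n}.
\]
In the setting of Theorem~\ref{thm:noise}, $\Gap(\pi_n)\le e^{-(1-o(1))\Delta\tau_n}$ almost surely.
\item[(b)] Let the regularizer be Euclidean. In the setting of Theorem~\ref{thm:exact}(a), $\pi_n$ is a Nash profile for all $n\ge(A+8HK)/(\gamma\Delta)$. In the setting of Theorem~\ref{thm:noise}, almost surely $\pi_n$ is a Nash profile for all sufficiently large $n$.
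\end{enumerate}
\end{theorem}

Part (b) uses the finite-time mechanism of \cite[Theorem~3]{GLMV22}. That theorem applies to general-sum games, with high probability and from a neighborhood of a strict equilibrium. For the present class of games, the conclusion holds globally and with probability $1$, and ties between optimal actions are allowed.

\subsection{Non-convergence of the ordinary policy gradient}
Remark~\ref{rem:speeds} allows different states to learn at different constant speeds. In \eqref{eq:PG}, the speed at a state is proportional to $d^{\pi_n}(s)$, which changes with the policies. This can destroy convergence.

Our example is a symmetric game, in which a state consists of a position and the identity of the mover. We call $\theta$ \emph{symmetric} if both players have the same parameters at each position. The update \eqref{eq:PG} preserves this property. For sampled gradients, we consider self-play with a shared table of parameters, updated with the average of the two players' \textsc{Reinforce} estimates \cite{Wil92}.

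\begin{theorem}\label{thm:cycle}
There is a symmetric discounted game of perfect information, with twelve states, two actions per state, $\norm r=11$ and a unique Nash profile, for which the following holds. Let $\rho$ be uniform. There are constants $\bar\gamma,C>0$ and a nonempty open subset $\mathcal U$ of the symmetric parameters such that, if $\theta_0\in\mathcal U$, $\gamma_n\le\bar\gamma$ and $\sum_n\gamma_n=\infty$, then:
\begin{enumerate}
\item[(a)] Under \eqref{eq:PG}, $\Gap(\pi_n)\ge10$ for all $n$.
\item[(b)] Under \textsc{Reinforce} with a shared table, the same conclusion holds with probability at least $1-C\sum_n\gamma_n^2$.
\end{enumerate}
\end{theorem}

In particular, not even the best iterate approaches equilibrium. The example passes a mistake around a ring of positions. While one mistake is being corrected, it makes two further mistakes look profitable. These two close a loop in which play spends a long time, so they are reinforced quickly. When one of them is corrected, the loop opens, and the other is then unlearned slowly. As in Shapley's example for fictitious play \cite{Sha64}, the phases grow geometrically in length.

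\section{Concluding remarks}

In games of perfect information, the natural policy gradient method needs no separation of time scales and no auxiliary critic, whereas the ordinary softmax method can fail. With one player and a full-support initial distribution, the two methods differ in speed. With two players, they differ in whether they converge at all.

Our results concern learning dynamics, and we claim no computational advantage over value iteration when the model is known. With simultaneous moves, \eqref{eq:LSP} requires joint action values and is not an independent learning rule. We do not know whether the step-size bound in Theorem~\ref{thm:exact}(a) is necessary. We also leave open whether Theorem~\ref{thm:cycle} extends to separate tables with independent noise, or to policy gradient with a projection after every step.

\appendix
\numberwithin{equation}{section}

\section{Convergence with exact evaluations}\label{app:exact}

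The proof of Theorem~\ref{thm:exact} has three steps.
\begin{enumerate}
\item We bound the gap by a residual $R_n$, which measures how far the scores are from satisfying Shapley's equation.
\item We estimate the change of the energy $W$ over one step.
\item We combine the two estimates to show by induction that $R_n$ is bounded.
\end{enumerate}
The first two steps hold for arbitrary estimates $\hat Q_n$.

\subsection{From scores to the equilibrium gap}
Let $T^\pi(s)$ be the expected number of stages under $\pi$ from $s$. Our assumption gives $T^\pi\le H$. Applied to play that starts with a given pair of actions and then follows $\pi$, it also gives $PT^\pi\le H-1$. Inequalities between vectors are entrywise.

\begin{lemma}\label{lem:compare}
Let $u\in\mathbb R^{\mathcal S}$ and $\eta\ge0$. If $\pair{\pi}{r+Pu}\le u+\eta$, then $V^\pi\le u+\eta T^\pi$. If $\pair{\pi}{r+Pu}\ge u-\eta$, then $V^\pi\ge u-\eta T^\pi$.
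\end{lemma}

\begin{proof}
Let $P_\pi$ be the transition matrix under $\pi$. By \eqref{eq:eval}, $(I-P_\pi)(V^\pi-u)=\pair{\pi}{r+Pu}-u$. The matrix $(I-P_\pi)^{-1}=\sum_{j\ge0}P_\pi^j$ is nonnegative and has row sums $T^\pi$.
\end{proof}

Define the accumulated values, the accumulated errors and the residual by
\begin{gather*}
U_n=\sum_{k<n}\gamma_kV^{\pi_k},\qquad
Z_n=Y_0+\sum_{k<n}\gamma_k(\hat Q_k-Q^{\pi_k}),\\
R_n=\Omega+\norm{Z_n}+\norm{W(Y_n)-U_n}.
\end{gather*}
Summing the identities $Q^{\pi_k}=r+PV^{\pi_k}$ with weights $\gamma_k$ gives
\begin{equation}\label{eq:scores}
Y_n=\tau_nr+PU_n+Z_n .
\end{equation}

\begin{proposition}\label{prop:gap}
For every $n\ge1$,
\[
\Gap(\pi_n)\le\frac{2HR_n}{\tau_n},\qquad
\norm{Y_n-\tau_nQ^{\pi_n}}\le HR_n,\qquad
\norm{Y_n-\tau_nQ^*}\le HR_n .
\]
\end{proposition}

\begin{proof}
Write $\pi_n=(x_n,y_n)$, $u=U_n/\tau_n$ and $\eta=R_n/\tau_n$. The profile $\pi_n$ is the saddle point in \eqref{eq:W}, and the regularizers take values in $[0,\Omega]$. Therefore, for all policies $x$ and $y$,
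\[
\pair{(x,y_n)}{Y_n}\le W(Y_n)+\Omega,\qquad
\pair{(x_n,y)}{Y_n}\ge W(Y_n)-\Omega .
\]
Substituting \eqref{eq:scores} and dividing by $\tau_n$, we get
\[
\pair{(x,y_n)}{r+Pu}\le u+\eta,\qquad \pair{(x_n,y)}{r+Pu}\ge u-\eta .
\]
Lemma~\ref{lem:compare} then yields
\begin{equation}\label{eq:sandwich}
V^{x,y_n}\le u+\eta T^{x,y_n},\qquad V^{x_n,y}\ge u-\eta T^{x_n,y}.
\end{equation}
This proves the first claim.

Now let $V$ be either $V^{\pi_n}$ or $V^*$. Since $V^{x_n,y^*}\le V^*\le V^{x^*,y_n}$, in both cases \eqref{eq:sandwich} gives $\norm{P(u-V)}\le(H-1)\eta$. By \eqref{eq:scores},
\[
\norm{Y_n-\tau_n(r+PV)}=\norm{\tau_nP(u-V)+Z_n}\le(H-1)R_n+R_n .\qedhere
\]
\end{proof}

\subsection{Energy inequality}
The error made by linearizing $W$ at step $k$ is the vector
\[
e_k=W(Y_{k+1})-W(Y_k)-\pair{\pi_k}{Y_{k+1}-Y_k}.
\]
Since $\pair{\pi_k}{Q^{\pi_k}}=V^{\pi_k}$, we have
\begin{equation}\label{eq:energy}
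W(Y_n)-U_n=W(Y_0)+\sum_{k<n}\gamma_k\pair{\pi_k}{\hat Q_k-Q^{\pi_k}}+\sum_{k<n}e_k,
\end{equation}
and $\norm{W(Y_0)}\le K$. The next lemma shows that the part of a step that only rescales the scores contributes a telescoping term.

\begin{lemma}\label{lem:energy}
Suppose that $Y_{k+1}=(1+\alpha)Y_k+D$ with $\alpha\ge0$. Then, at each state (omitted from the notation),
\[
-\alpha\big[h^2(y_{k+1})-h^2(y_k)\big]-\tfrac12\norm D^2
\;\le\;e_k\;\le\;
\alpha\big[h^1(x_{k+1})-h^1(x_k)\big]+\tfrac12\norm D^2 .
\]
In particular, taking $\alpha=0$ gives $\norm{e_k}\le\frac12\gamma_k^2\norm{\hat Q_k}^2$.
\end{lemma}

\begin{proof}
Let $F$ and $F'$ be the objectives in \eqref{eq:W} for $Y_k$ and $Y_{k+1}$, with saddle points $(x,y)$ and $(x',y')$. By definition, $e_k=F'(x',y')-F'(x,y)$. Since $y'$ minimizes $F'(x',\cdot)$,
\begin{align*}
e_k&\le F'(x',y)-F'(x,y)\\
&=(1+\alpha)\big[F(x',y)-F(x,y)\big]+\alpha\big[h^1(x')-h^1(x)\big]+(x'-x)^\top Dy .
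\end{align*}
The function $F(\cdot,y)$ is $1$-strongly concave and is maximized at $x$, so the first term is at most $-\frac12\norm{x'-x}_1^2$. The last term is at most $\norm D\,\norm{x'-x}_1$. The sum of these two bounds is at most $\frac12\norm D^2$, which proves the upper bound. The lower bound follows in the same way from $e_k\ge F'(x,y')-F'(x,y)$.
\end{proof}

\subsection{Control of the residual}
For $k\ge1$, let $\alpha_k=\gamma_k/\tau_k$.

\begin{proposition}\label{prop:bounded}
Assume Model~\ref{mod:exact}, and let $1\le m\le N\le\infty$ with $m$ finite. Suppose that $(\alpha_k)_{m\le k<N}$ is nonincreasing and bounded by $1$, and that
\begin{equation}\label{eq:steps}
M^2\sum_{k<m}\gamma_k^2\le K,\qquad 16H^2K\sum_{m\le k<N}\alpha_k^2\le1 .
\end{equation}
Then $R_n\le4K$ for all $n\le N$.
\end{proposition}

\begin{proof}
Here $Z_n=Y_0$, so \eqref{eq:energy} gives $R_n\le2K+\norm{\sum_{k<n}e_k}$. By Lemma~\ref{lem:energy} and \eqref{eq:steps}, $\sum_{k<m}\norm{e_k}\le K/2$. This proves the claim for $n\le m$.

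Let $m<n\le N$, and assume that $R_k\le4K$ for all $k<n$. For $m\le k<n$, write
\[
Y_{k+1}=(1+\alpha_k)Y_k+D_k,\qquad D_k=\alpha_k(\tau_kQ^{\pi_k}-Y_k).
\]
Proposition~\ref{prop:gap} gives $\norm{D_k}\le4\alpha_kHK$, so $\frac12\sum_{k=m}^{n-1}\norm{D_k}^2\le K/2$ by \eqref{eq:steps}. Moreover, for any numbers $h_k\in[0,\Omega]$, summation by parts gives
\[
\sum_{k=m}^{n-1}\alpha_k(h_{k+1}-h_k)
=\alpha_{n-1}h_n-\alpha_mh_m+\sum_{k=m+1}^{n-1}(\alpha_{k-1}-\alpha_k)h_k
\le\alpha_m\Omega\le K .
\]
Applying this to both bounds of Lemma~\ref{lem:energy}, we obtain $\norm{\sum_{k=m}^{n-1}e_k}\le3K/2$. Hence $R_n\le2K+K/2+3K/2=4K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
By Propositions~\ref{prop:gap} and~\ref{prop:bounded}, we have $\Gap(\pi_n)\le8HK/\tau_n$ whenever the step-sizes satisfy the hypotheses of the latter.

For (a), we have $\alpha_k=1/k$. Take $N=\infty$ and $m=\lceil16H^2K\rceil+1$. The second condition in \eqref{eq:steps} holds because $\sum_{k\ge m}k^{-2}\le1/(m-1)$. Since $H^2K\ge1/2$, we have $m\le20H^2K$, so $M^2\gamma^2m\le\frac{20}{25}K$. This is the first condition, and $\tau_n=\gamma n$ gives the claim.

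For (b), take $m=1$. Then $\alpha_k=\alpha:=1/(4H\sqrt{KN})\le1$ for $1\le k<N$, and \eqref{eq:steps} holds by construction. Finally,
\[
\tau_N=\gamma_0(1+\alpha)^{N-1}\ge\frac{\sqrt K}{2M}\,e^{\alpha N/2},
\]
which gives the stated bound.\qed

\section{Convergence with noisy evaluations}\label{app:noise}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
By \eqref{eq:energy} and Lemma~\ref{lem:energy},
\begin{equation}\label{eq:noisy}
R_n\le2K+\Big\lVert\sum_{k<n}\gamma_k\xi_k\Big\rVert
+\Big\lVert\sum_{k<n}\gamma_k\pair{\pi_k}{\xi_k}\Big\rVert
+2\sum_{k<n}\gamma_k\norm{b_k}
+\frac12\sum_{k<n}\gamma_k^2\norm{\hat Q_k}^2 .
\end{equation}
The first two sums are martingales, and $\norm{\pair{\pi_k}{\xi_k}}_2\le\norm{\xi_k}_2$. By \eqref{eq:errors}, there are numbers $\sigma_k^2=O((k+1)^{2\ell_\sigma})$ that bound both $\ex\norm{\xi_k}_2^2$ and $\ex\norm{\hat Q_k}^2$. Since $\tau_{k+1}\ge\gamma(k+1)^{1-p}$,
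\[
\sum_k\frac{\gamma_k^2\sigma_k^2}{\tau_{k+1}}
=O\Big(\sum_k(k+1)^{-1-(p-2\ell_\sigma)}\Big)<\infty .
\]
It follows that the three series
\[
\sum_k\frac{\gamma_k\xi_k}{\tau_{k+1}},\qquad
\sum_k\frac{\gamma_k\pair{\pi_k}{\xi_k}}{\tau_{k+1}},\qquad
\sum_k\frac{\gamma_k^2\norm{\hat Q_k}^2}{\tau_{k+1}}
\]
converge almost surely. Indeed, the first two are martingales bounded in $L^2$, and the third has nonnegative terms and finite expectation. As $\tau_n\to\infty$, Kronecker's lemma shows that the corresponding sums in \eqref{eq:noisy} are $o(\tau_n)$. The bias term is also $o(\tau_n)$, because $\norm{b_k}\to0$. Thus
\begin{equation}\label{eq:small}
R_n=o(\tau_n)\quad\text{almost surely},
\end{equation}
and Proposition~\ref{prop:gap} gives $\Gap(\pi_n)\to0$.

For the rate, let $S_n=\sum_{k<n}\gamma_k^2\sigma_k^2$. Each martingale in \eqref{eq:noisy} has expected norm at most $\sqrt{S_n}\le1+S_n$. Hence
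\[
\ex[R_n]=O\big((1+n^{1-2p+2\ell_\sigma}+n^{1-p-\ell_b})\log n\big).
\]
Dividing by $\tau_n\ge\gamma n^{1-p}$ and using Proposition~\ref{prop:gap} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noise}]
The claim for Model~\ref{mod:unbiased} is immediate. For Model~\ref{mod:payoff}, suppose that $\pi'$ is obtained from a profile $\pi$ by mixing in the uniform distribution with weight $\varepsilon$ at some of the states. Then $\norm{\pair{\pi'}{Q^\pi}-V^\pi}\le2M\varepsilon$, so Lemma~\ref{lem:compare} gives $\norm{V^{\pi'}-V^\pi}\le2HM\varepsilon$. Since $\ex[\hat Q_n\mid\mathcal F_n]=Q^{\hat\pi_n}$, we deduce that
\[
\norm{b_n}\le2HM\varepsilon_n,\qquad \Gap(\hat\pi_n)\le\Gap(\pi_n)+4HM\varepsilon_n .
\]
The duration $T$ of an episode satisfies $T^2\le2\sum_{t=0}^{T-1}(T-t)$. Conditioning on the history at each stage gives $\ex[T^2]\le2H^2$, for any initial state and action. Therefore
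\[
\ex[\norm{\hat Q_n}_2^2\mid\mathcal F_n]\le\sum_{s,a}\frac{2H^2\norm r^2}{\rho(s)\hat\pi_n(a\mid s)}=O(1/\varepsilon_n).
\]
Thus \eqref{eq:errors} holds with $\ell_b=\ell$ and $\ell_\sigma=\ell/2$, and Theorem~\ref{thm:noise} applies.
\end{proof}

\section{Identification of optimal actions}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\mu_n$ be the largest probability, over all states, that $\pi_n$ chooses a non-optimal action. For all policies $x$ and $y$,
\[
\pair{(x,y_n)}{Q^*}\le V^*+2M\mu_n,\qquad \pair{(x_n,y)}{Q^*}\ge V^*-2M\mu_n .
\]
Lemma~\ref{lem:compare} therefore gives $\Gap(\pi_n)\le4HM\mu_n$.

Consider a state where player 1 moves; the other case is symmetric. If $a^*$ is optimal and $a$ is not, Proposition~\ref{prop:gap} gives
\[
Y_n(s,a^*)-Y_n(s,a)\ge\Delta\tau_n-2HR_n .
\]
For the entropic regularizer, this implies $\mu_n\le A\exp(2HR_n-\Delta\tau_n)$.

For the Euclidean regularizer, $\pi_n(\cdot\mid s)=(Y_n(s,\cdot)/A-\lambda)_+$ for some $\lambda\in\mathbb R$. Since $\pi_n(a^*\mid s)\le1$, we have $\lambda\ge Y_n(s,a^*)/A-1$. Hence $\mu_n=0$ whenever $\Delta\tau_n-2HR_n\ge A$.

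All four claims now follow from the bound $R_n\le4K$ in the exact case, and from \eqref{eq:small} in the noisy case.
\end{proof}

\section{Non-convergence of the ordinary policy gradient}

We first describe the game and estimate its gradients. We then prove that a whole class of deterministic sequences cycles. Finally, we show that both processes in Theorem~\ref{thm:cycle} belong to this class after a change of variables.

\subsection{The game}
There are six positions $\pa_k,\pb_k$, with $k\in\mathbb Z/3\mathbb Z$. A state is a position together with the identity of the mover. The mover has two actions, \emph{keep} and \emph{pay}, with the following effects.
\begin{center}
\begin{tabular}{llcll}
\toprule
Position & Action & Paid to opponent & Next position & Next mover\\
\midrule
$\pa_k$ & keep & $0$ & $\pb_{k-1}$ or end, equally likely & same player\\
$\pa_k$ & pay & $11$ & $\pb_{k-1}$ & opponent\\
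$\pb_k$ & keep & $0$ & $\pa_k$ & same player\\
$\pb_k$ & pay & $8$ & $\pa_{k+1}$ & chosen by a fair coin\\
\bottomrule
\end{tabular}
\end{center}
In addition, the game ends after each stage with probability $1/H$, where $H$ is a large constant to be chosen. Put $\beta=1-1/H$.

A player who always keeps loses nothing, so $V^*=0$. Paying is therefore never optimal, and the unique Nash profile is to keep everywhere.

For a symmetric profile, write $\pi(s)$ for the probability of paying at position $s$. Against an opponent who always keeps, the mover at $\pa_k$ loses at least $11\pi(\pa_k)$ in expectation. Hence
\begin{equation}\label{eq:gaplower}
\Gap(\pi)\ge11\max\nolimits_k\pi(\pa_k).
\end{equation}
Let $f(s)$ be the mover's expected net loss from position $s$. By symmetry, the expected payoff after a coin toss is zero, so
\begin{equation}\label{eq:f}
\begin{aligned}
f(\pa_k)&=(1-\pi(\pa_k))\,\tfrac\beta2f(\pb_{k-1})+\pi(\pa_k)\big(11-\beta f(\pb_{k-1})\big),\\
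f(\pb_k)&=(1-\pi(\pb_k))\,\beta f(\pa_k)+8\,\pi(\pb_k).
\end{aligned}
\end{equation}
The mover's gain from paying instead of keeping is
\begin{equation}\label{eq:g}
g(\pa_k)=\tfrac32\beta f(\pb_{k-1})-11,\qquad g(\pb_k)=\beta f(\pa_k)-8 .
\end{equation}
Let $d(s)$ be the expected number of visits to position $s$ from a uniform initial state. Then $1/6\le d(s)\le H$, and each player moves at $s$ an expected $d(s)/2$ times.

\subsection{Gradient estimates}
The game is invariant under $k\mapsto k+1$, so it suffices to study one third of the cycle. During this part, we call $\pb_1,\pa_2,\pb_2$ the \emph{idle} positions. A position is \emph{on} if $\pi(s)\ge1-1/H$, and \emph{off} if $\pi(s)\le1/H$.

\begin{lemma}\label{lem:signs}
There are absolute constants $c_0,C_0>0$ such that the following holds for all sufficiently large $H$, whenever the idle positions are off.
\begin{enumerate}
\item[(i)] We have $|g|\le C_0$ at every position, and $g(\pa_0)\le-c_0$.
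\item[(ii)] If $\pa_0$ is on, then $g(\pb_0)\ge c_0$. If $\pa_0$ is off, then $g(\pb_0)\le-c_0$.
\item[(iii)] If $\pa_0$ or $\pb_0$ is on, then $g(\pa_1)\ge c_0$, and $g\le-c_0$ at the idle positions.
\item[(iv)] We have $d\le4$ at $\pa_0$ and at the idle positions.
\item[(v)] If $\pa_1$ and $\pb_0$ are both on, then $d(\pa_1),d(\pb_0)\ge H/24$.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider \eqref{eq:f} with $\beta=1$, and read ``on'' and ``off'' as $\pi(s)=1$ and $\pi(s)=0$. Put $w=f(\pa_1)$. Then $f(\pb_1)=w$ and $f(\pa_2)=f(\pb_2)=w/2$. The remaining equations are
\begin{align*}
f(\pa_0)&=(1-\pi(\pa_0))\,w/4+\pi(\pa_0)(11-w/2),\\
f(\pb_0)&=(1-\pi(\pb_0))\,f(\pa_0)+8\,\pi(\pb_0),\\
w&=(1-\pi(\pa_1))\,f(\pb_0)/2+\pi(\pa_1)(11-f(\pb_0)).
\end{align*}
Each right-hand side maps $[0,11]$ into itself, and their composition is affine with slope at most $1/2$ in absolute value. The system is therefore nonsingular, and all values lie in $[0,11]$. In particular, $g(\pa_0)=3w/4-11<0$. We now distinguish three cases.
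\begin{itemize}
\item If $\pa_0$ is off, then $g(\pb_0)=w/4-8<0$.
\item If $\pa_0$ is on, then $f(\pa_0)\ge11/2$, so $f(\pb_0)\in[11/2,11]$ and $w\le11/2$. This in turn gives $f(\pa_0)\ge33/4$. Thus $g(\pb_0)\ge1/4$ and $f(\pb_0)\ge8$.
\item If $\pb_0$ is on, then $f(\pb_0)=8$ and $w\le4$.
\end{itemize}
In the last two cases, $g(\pa_1)\ge1$ and $w\le11/2$. The gains at the idle positions are $w-8$, $3w/2-11$ and $w/2-8$, and these are then all negative.

We have proved strict inequalities on compact sets of profiles on which \eqref{eq:f} is nonsingular. They persist, with uniform constants, under small changes of $\pi$ and $\beta$. This proves (i)--(iii) for large $H$.

For (iv), note that play from $\pa_0$ either ends or moves to $\pb_2$. If the mover keeps at $\pb_2$ and then at $\pa_2$, the game ends with probability at least $1/2$. Thus, after a visit to any of these three positions, the probability of never returning to it is at least $\beta^2/2\ge1/3$. Each of them has $d\le3$. Position $\pb_1$ is entered only initially or from $\pa_2$, so $d(\pb_1)\le4$.

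For (v), play from either $\pa_1$ or $\pb_0$ returns to the same position in two stages with probability at least $\beta^4$. Each of them therefore has $d\ge\frac16(1-\beta^4)^{-1}\ge H/24$.
\end{proof}

\subsection{A robust cycle}
Let $L\ge1$. Consider vectors $z_n\in\mathbb R^6$ and symmetric profiles $\pi_n$, with visit counts $d_n$ and gains $g_n$, such that
\begin{equation}\label{eq:class}
\begin{gathered}
z_{n+1}(s)-z_n(s)=\gamma_n\,\kappa_n(s)\,d_n(s)\,g_n(s)\quad\text{for some }\kappa_n(s)\in[1/100,100],\\
s\text{ is on if }z_n(s)\ge L,\qquad s\text{ is off if }z_n(s)\le-L .
\end{gathered}
\end{equation}
Assume that $\sum_n\gamma_n=\infty$, that $\gamma_n\le1$, and that no coordinate moves by more than $1$ in one step. For constants $\Lambda\ge1$ and $D_0$, define the nonempty open set
\[
\mathcal C_0=\big\{z:\ z(\pa_0)>D_0,\ \ |z(s)|<z(\pa_0)/\Lambda\text{ for }s\ne\pa_0,\ \ z(s)<-L\text{ for idle }s\big\}.
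\]
Let $\mathcal C_k$ be obtained from $\mathcal C_0$ by adding $k$ to all position indices.

\begin{proposition}\label{prop:cycle}
There are absolute constants $\Lambda$ and $H$, and a constant $D_0$ depending only on $L$, with the following property. If $z_n\in\mathcal C_k$, then $z_{n'}\in\mathcal C_{k+1}$ for some $n'>n$, and at every step from $n$ to $n'$ at least one of $\pa_k,\pa_{k+1}$ is on.
\end{proposition}

\begin{proof}
We may take $k=0$. Put $D=z_n(\pa_0)$, and measure time by the sum of the step-sizes. Below, $c$ and $C$ are positive constants that may change from line to line and do not depend on $\Lambda$, $H$, $L$ or $D$. We choose $\Lambda$ large, then $H$ large, and then $D_0$ large. As long as the idle positions are off, Lemma~\ref{lem:signs}(i) shows that every coordinate moves at a rate of at most $CH$.

\smallskip
\emph{Phase 1: until $z(\pa_0)<L$.}
By parts (i), (iii) and (iv) of Lemma~\ref{lem:signs}, $z(\pa_0)$ and the idle coordinates decrease at rates in $[c,C]$. So the idle positions stay off, and the phase lasts for a time in $[cD,CD]$.

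By (ii) and (iii), $z(\pb_0)$ and $z(\pa_1)$ increase at a rate of at least $c$. Both exceed $L$ within time $C(D/\Lambda+L)$, which is less than half of the phase if $\Lambda$ and $D_0$ are large. From then on, (v) shows that they increase at a rate of at least $cH$. At the end of the phase, we therefore have
\[
z(\pb_0),\,z(\pa_1)\in[cHD,\,CHD],\qquad z(s)\in[-CD,\,-cD]\quad\text{for idle }s .
\]

\emph{Phase 2: until $z(\pb_0)<L$.}
Since $\pb_0$ is on, $z(\pa_1)$ keeps increasing, while $z(\pa_0)$ and the idle coordinates keep decreasing at rates in $[c,C]$. Within time $CL$ we have $z(\pa_0)<-L$. During this time $z(\pb_0)$ moves by at most $CHL$, so the phase has not ended if $D_0$ is large. From then on, (ii) and (v) show that $z(\pb_0)$ decreases at a rate of at least $cH$. Thus the phase lasts for a time of at most $CD$.

\smallskip
\emph{Phase 3: until $z(\pb_0)<-L$.}
As long as the idle positions are off, (i) shows that $z(\pa_0)$ stays below $-L$, and (ii) shows that $z(\pb_0)$ decreases at a rate of at least $c$. It needs time at most $CL$ to pass $-L$. In that time no coordinate moves by more than $CHL$. If $D_0$ is large, the idle coordinates therefore do stay below $-L$, and $\pa_1$ stays on.

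\smallskip
At the end of Phase 3, we have $z(\pa_1)\ge cHD$ and $|z(s)|\le CD$ for all $s\ne\pa_1$. The coordinates of $\pb_2,\pa_0,\pb_0$ are below $-L$, and these are the idle positions of $\mathcal C_1$. Hence $z\in\mathcal C_1$, provided that $cH>\max\{1,C\Lambda\}$. Finally, $\pa_0$ is on throughout Phase 1, and $\pa_1$ is on throughout Phases 2 and 3.
\end{proof}

\subsection{Error control and proof of Theorem~\ref{thm:cycle}}
Fix $H$ as in Proposition~\ref{prop:cycle}. Let $\omega_n(s)$ be the difference between the parameters of \emph{pay} and \emph{keep} at position $s$. Then $\pi_n(s)(1-\pi_n(s))=1/(2+2\cosh\omega_n(s))$, and both processes in the theorem take the form
\[
\omega_{n+1}(s)=\omega_n(s)+\gamma_n\,\frac{d_n(s)\,g_n(s)}{2+2\cosh\omega_n(s)}+\gamma_n\chi_n(s).
\]
For \eqref{eq:PG}, $\chi_n=0$. For \textsc{Reinforce}, $\chi_n$ is a martingale difference. That estimator is a return multiplied by a sum of bounded softmax scores, so it is bounded by a constant times the squared duration of the episode. The duration has a geometric tail, so $\ex\norm{\chi_n}_2^2\le C$ for a constant $C$ that depends only on the game.

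Put $X_n=\sum_{k<n}\gamma_k\chi_k$. As in \cite{GLMV22}, we control this sum by Doob's maximal inequality, which gives
\[
\mathbb P\Big(\sup\nolimits_n\norm{X_n}>1\Big)\le C\sum\nolimits_n\gamma_n^2 .
\]
We work on the complementary event, which is certain in case (a), and set
\[
z_n(s)=\sinh\big(\omega_n(s)-X_n(s)\big).
\]
The product $d\,g$ is bounded over all symmetric profiles. So, if $\bar\gamma$ is small, $\omega_n-X_n$ moves by at most $1$ in each step. By the mean value theorem, the first line of \eqref{eq:class} holds with
\[
\kappa_n(s)=\frac{\cosh\omega'}{2+2\cosh\omega_n(s)}\qquad\text{for some $\omega'$ with }|\omega'-\omega_n(s)|\le2 .
\]
This number lies in $[e^{-2}/4,\,e^2/2]$. The second line of \eqref{eq:class} holds with $L=\sinh(1+\log H)$. After decreasing $\bar\gamma$, we may also assume that $\bar\gamma\le1$ and that $z_n$ moves by at most $1$ in each step.

Let $\mathcal U$ be the set of symmetric parameters for which $\sinh\omega_0\in\mathcal C_0$. Applying Proposition~\ref{prop:cycle} repeatedly shows that, at every step, some position $\pa_k$ is on. Since we may take $H\ge11$, \eqref{eq:gaplower} gives $\Gap(\pi_n)\ge11(1-1/H)\ge10$ for all $n$.\qed

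\begin{remark}
With more actions, Theorem~\ref{thm:cycle}(a) holds from the uniform policy. Replacing one action at a position by $m$ identical copies makes the initial log-odds of paying equal to $\pm\log m$, and multiplies their increments by $(1+1/m)/2\in[1/2,1]$. Thus \eqref{eq:class} still holds, and suitable multiplicities place $z_0$ in $\mathcal C_0$.
\end{remark}

\begin{remark}
Proposition~\ref{prop:cycle} also applies to the lazy policy gradient method of \cite{GLMV22} with exact gradients and symmetric initial scores. There one takes $z$ to be the difference of the two scores, with $\kappa=1/2$ and $L=1$. So the locality of their convergence theorem cannot be removed even in zero-sum games of perfect information, although it disappears once the visitation weights are dropped (Theorem~\ref{thm:finite}).
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Politex} Y.~Abbasi-Yadkori, P.~Bartlett, K.~Bhatia, N.~Lazi\'c, C.~Szepesv\'ari, and G.~Weisz. POLITEX: Regret bounds for policy iteration using expert prediction. In \emph{ICML}, 2019.

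\bibitem{AKLM21} A.~Agarwal, S.~M. Kakade, J.~D. Lee, and G.~Mahajan. On the theory of policy gradient methods: Optimality, approximation, and distribution shift. \emph{J. Mach. Learn. Res.}, 22, 2021.

\bibitem{Bad25} K.~Badger et al. Convergence of fast policy iteration in Markov games and robust MDPs. Preprint, 2025.

\bibitem{CLWZ23} Y.~Cai, H.~Luo, C.-Y. Wei, and W.~Zheng. Uncoupled and convergent learning in two-player zero-sum Markov games with bandit feedback. In \emph{NeurIPS}, 2023.

\bibitem{CCDX23} S.~Cen, Y.~Chi, S.~S. Du, and L.~Xiao. Faster last-iterate convergence of policy optimization in zero-sum Markov games. In \emph{ICLR}, 2023.

\bibitem{Con93} A.~Condon. On algorithms for simple stochastic games. In \emph{Advances in Computational Complexity Theory}, DIMACS Series, vol.~13, 1993.

\bibitem{DFG20} C.~Daskalakis, D.~J. Foster, and N.~Golowich. Independent policy gradient methods for competitive reinforcement learning. In \emph{NeurIPS}, 2020. arXiv:2101.04233.

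\bibitem{EKM09} E.~Even-Dar, S.~M. Kakade, and Y.~Mansour. Online Markov decision processes. \emph{Math. Oper. Res.}, 34, 2009.

\bibitem{FT91} J.~A. Filar and B.~Tolwinski. On the algorithm of Pollatschek and Avi-Itzhak. In \emph{Stochastic Games and Related Topics}. Kluwer, 1991.

\bibitem{GLMV22} A.~Giannou, K.~Lotidis, P.~Mertikopoulos, and E.~V. Vlatakis-Gkaragkounis. On the convergence of policy gradient methods to Nash equilibria in general stochastic games. In \emph{NeurIPS}, 2022.

\bibitem{HK66} A.~J. Hoffman and R.~M. Karp. On nonterminating stochastic games. \emph{Management Sci.}, 12, 1966.

\bibitem{Kak01} S.~M. Kakade. A natural policy gradient. In \emph{NeurIPS}, 2001.

\bibitem{KM17} J.~Kwon and P.~Mertikopoulos. A continuous-time approach to online optimization. \emph{J. Dyn. Games}, 4, 2017.

\bibitem{LLW24} J.~Liu, W.~Li, and K.~Wei. Elementary analysis of policy gradient methods. arXiv:2404.03372, 2024.

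\bibitem{MPP18} P.~Mertikopoulos, C.~Papadimitriou, and G.~Piliouras. Cycles in adversarial regularized learning. In \emph{SODA}, 2018.

\bibitem{MC24} J.~M\"uller and S.~\c{C}ayc\i. Essentially sharp estimates on the entropy regularization error in discrete discounted Markov decision processes. Preprint, 2024.

\bibitem{PA69} M.~A. Pollatschek and B.~Avi-Itzhak. Algorithms for stochastic games with geometrical interpretation. \emph{Management Sci.}, 15, 1969.

\bibitem{Sha53} L.~S. Shapley. Stochastic games. \emph{Proc. Natl. Acad. Sci. USA}, 39, 1953.

\bibitem{Sha64} L.~S. Shapley. Some topics in two-person games. In \emph{Advances in Game Theory}. Princeton University Press, 1964.

\bibitem{SLY23} Z.~Song, J.~D. Lee, and Z.~Yang. Can we find Nash equilibria at a linear rate in Markov games? In \emph{ICLR}, 2023.

\bibitem{vdW78} J.~van der Wal. Discounted Markov games: Generalized policy iteration method. \emph{J. Optim. Theory Appl.}, 25, 1978.

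\bibitem{Vie20} N.~Vieillard, T.~Kozuno, B.~Scherrer, O.~Pietquin, R.~Munos, and M.~Geist. Leverage the average: An analysis of KL regularization in reinforcement learning. In \emph{NeurIPS}, 2020.

\bibitem{WLZL21} C.-Y. Wei, C.-W. Lee, M.~Zhang, and H.~Luo. Last-iterate convergence of decentralized optimistic gradient descent/ascent in infinite-horizon competitive Markov games. In \emph{COLT}, 2021.

\bibitem{Wil92} R.~J. Williams. Simple statistical gradient-following algorithms for connectionist reinforcement learning. \emph{Mach. Learn.}, 8, 1992.

\bibitem{WS23} A.~Winnicki and R.~Srikant. A new policy iteration algorithm for reinforcement learning in zero-sum Markov games. Preprint, 2023.

\bibitem{ZDR22} S.~Zeng, T.~T. Doan, and J.~Romberg. Regularized gradient descent ascent for two-player zero-sum Markov games. In \emph{NeurIPS}, 2022.

\bibitem{Zha26} Y.~Zhang. Fast last-iterate convergence in zero-sum Markov games with bandit feedback. arXiv:2610.05968, 2026.

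\bibitem{ZTLD22} Y.~Zhao, Y.~Tian, J.~D. Lee, and S.~S. Du. Provably efficient policy optimization for two-player zero-sum Markov games. In \emph{AISTATS}, 2022.

\bibitem{Zin03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.

\end{thebibliography}

\end{document}
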